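\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Rotation Equivariant Minkowski Valuations\\ without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By a theorem of Schneider and Schuster, a continuous, translation invariant and rotation equivariant Minkowski valuation on the convex bodies in $\R^n$, $n\ge3$, that preserves polytopes is a combination of the projection body operator, the identity and the reflection. We solve the corresponding problem on polytopes with no continuity or other regularity assumption. Up to translations, exactly one further operator appears: the sum of the edges, weighted by their external angles. The classification persists if the values are arbitrary convex bodies and only one $n$-dimensional polytope is assumed to have a polytope as its image.
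\end{abstract}

\section{Introduction and Main Results}

We write $\K^n$ for the set of convex bodies in $\R^n$, with the Hausdorff metric, $\Po^n$ for the subset of polytopes, and $B^n$ for the unit ball. A body $K$ has support function $h(K,\cdot)$, Steiner point $s(K)$ and intrinsic volumes $V_0(K),\dots,V_n(K)$. Its {\em projection body} $\Pi K$ is given by
\[ h(\Pi K,u)=V_{n-1}(K|u^\perp)\qquad\mbox{for }u\in S^{n-1}. \]

A map $\Phi$ from $\K^n$ or $\Po^n$ into an abelian semigroup is a {\em valuation} if
\[ \Phi(K\cup M)+\Phi(K\cap M)=\Phi K+\Phi M \]
whenever $K$, $M$ and $K\cup M$ lie in its domain. If the values are convex bodies, added as sets, one speaks of a {\em Minkowski valuation}. The operator $\Pi$ is a Minkowski valuation that is translation invariant and {\em rotation equivariant}, meaning that it commutes with $SO(n)$. The maps
\[ \I K=K-s(K)\qquad\mbox{and}\qquad(-\I)K=-K+s(K) \]
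share these properties. Schneider and Schuster \cite{SS06} characterized the combinations of these three operators as follows.

\head{Theorem.} {\em For $n\ge3$, every continuous, translation invariant and rotation equivariant valuation $\Phi:\K^n\to\K^n$ with $\Phi(\Po^n)\subset\Po^n$ has the form $c_1\Pi+c_2\I+c_3(-\I)$, where $c_1,c_2,c_3\ge0$.}
\medskip

The affine model for this theorem is Ludwig's characterization of $\Pi$ by $SL(n)$ contravariance \cite{Lud02,Lud05}, which on polytopes needs no continuity. The Euclidean theory, in contrast, has been built on continuity on all of $\K^n$. This is so for the work on Minkowski endomorphisms by Schneider \cite{Sch74} and Kiderlen \cite{Kid06}, for the convolution representations of Schuster and Wannerer \cite{SW18} and Dorrek \cite{Dor17}, and for the recent classification of the weakly monotone case by Brauner and Ortega-Moreno \cite{BO26}. For real valued valuations and for the Steiner point, Knoerr \cite{Kno26} has lately obtained characterizations on $\Po^n$ that assume only measurability.

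Our aim is to find out what becomes of the theorem above when no regularity is assumed. Its conclusion then fails. Let $\gamma(e,P)$ be the external angle of a polytope $P$ at an edge $e$, and consider the zonotope
\[ ZP=\sum_{e}\gamma(e,P)\,\bigl(e-s(e)\bigr), \]
where the sum runs over all edges of $P$. We shall see that $Z:\Po^n\to\Po^n$ is a translation invariant and rotation equivariant valuation. For fixed $u$, the function $P\mapsto h(ZP,u)$ is an angular valuation; such valuations are well known, and in general they have no continuous extension to $\K^n$, see \cite{HHW15,Wan20}. Our first result says that $Z$ is the only operator that was excluded by continuity.

\head{Theorem 1.} {\em Let $n\ge3$. A map $\Phi:\Po^n\to\Po^n$ is a translation invariant and rotation equivariant valuation if and only if
\begin{equation}\label{main}
\Phi P=c_1\Pi P+c_2\I P+c_3(-\I)P+c_4ZP+\tau(P)\qquad\mbox{for }P\in\Po^n,
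\end{equation}
with constants $c_1,\dots,c_4\ge0$ and a translation invariant, rotation equivariant valuation $\tau:\Po^n\to\R^n$. The constants and $\tau$ are uniquely determined.}
\medskip

Each of the two new terms is removed by a condition much weaker than continuity. We call $\Phi$ {\em weakly monotone} if $\Phi P$ lies in a translate of $\Phi Q$ whenever $P\subset Q$.

\head{Corollary 1.} {\em Let $\Phi$ be as in Theorem 1.}\\[1mm]
(a) {\em If $\Phi$ is Borel measurable, then $\tau=0$.}\\[1mm]
(b) {\em The following are equivalent: $c_4=0$; $\Phi$ is weakly monotone; the sequence $\I\Phi P_k$ converges whenever $P_k\in\Po^n$ and $P_k\to B^n$.}
\medskip

Since polytopes are dense in $\K^n$, this contains the theorem of Schneider and Schuster, which is not used in our proofs.

\head{Remarks.} Let $F(K,u)$ denote the face of $K$ with outer normal vector $u$. The vector $\tau(P)=s(\Phi P)$ in (\ref{main}) need not vanish. An example is
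\[ \tau(P)=\sum_{u\in S^{n-1}}\alpha\bigl(V_{n-1}(F(P,u))\bigr)\,u \]
with an additive, non-linear function $\alpha:\R\to\R$.

Both invariance assumptions are needed for a finite list. Without rotation equivariance one has the valuations $\sum_uV_{n-1}(F(P,u))L_u$ with arbitrary polytopes $L_u$. Without translation invariance one has $\sum_x\gamma(x,P)g(|x|)[0,x]$, summed over the vertices of $P$, with an arbitrary function $g\ge0$.

For $n=2$, the translation invariant and rotation equivariant valuations $\Po^2\to\Po^2$ are, up to translations, the finite sums $P\mapsto\sum\lambda_i\vartheta_iP$ with $\lambda_i\ge0$ and $\vartheta_i\in SO(2)$. This is shown at the end of Section 3.
\medskip

For continuous valuations, Schneider and Schuster asked whether it is enough that a single $n$-dimensional body is mapped to a polytope \cite[Problem 2]{SS06}. Our second result is a statement of this type, again with no regularity assumption. It involves the first area measure $S_1(K,\cdot)$. This measure is singular with respect to spherical Lebesgue measure precisely if the radii of curvature of $K$ vanish at almost all normal vectors, as they do for a polytope.

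\head{Theorem 2.} {\em Let $n\ge3$, and let $\Phi:\Po^n\to\K^n$ be a translation invariant and rotation equivariant valuation. Suppose that, for one $n$-dimensional polytope $P_0$, the body $\Phi P_0$ is a polytope, or merely that $S_1(\Phi P_0,\cdot)$ is singular. Then $\Phi$ is of the form $(\ref{main})$.}
\medskip

The example $\Phi P=V_n(P)B^n$ shows that $P_0$ must have dimension $n$. For valuations defined on $\K^n$, it cannot be replaced by an arbitrary $n$-dimensional convex body. In fact, $Z$ has a Minkowski additive extension to $\K^n$ (see Section 2), and $K\mapsto V_1(ZK)B^n$ sends $B^n$ to a point and each polytope $P$ to $V_1(P)B^n$.

\section{Results on edge functions}

After recalling some facts about valuations on polytopes, we introduce functions that record the edges of a convex body. We then prove Theorem 3, which describes the edges of $\Phi P$ and on which both main results depend. For unexplained notions we refer to \cite{Sch14}.

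A valuation on $\Po^n$ with values in a vector space satisfies the inclusion-exclusion principle \cite[Theorem 6.2.3]{Sch14}. It is {\em simple} if it vanishes on polytopes of dimension less than $n$. A map $\varphi$ with $\varphi(K+M)=\varphi(K)+\varphi(M)$ is {\em Minkowski additive}, and every such map is a valuation. We write $\Po(E)$ for the set of polytopes in a linear subspace $E$.

\head{Lemma 1} (McMullen \cite{McM77}). {\em If $\varphi$ is a translation invariant valuation from $\Po^n$ into a real vector space, then there are unique translation invariant valuations $\varphi_0,\dots,\varphi_n$ with
\[ \varphi(\lambda P)=\sum_{j=0}^n\lambda^j\varphi_j(P)\qquad\mbox{for rational }\lambda\ge0. \]
Here $\varphi_n$ is simple and $\varphi_1$ is Minkowski additive. In particular, $\varphi$ is Minkowski additive if $\varphi(2P)=2\varphi(P)$ for all $P$.}

\head{Lemma 2} (Hadwiger \cite{Had57}). {\em Let $\varphi$ be as in Lemma 1.}\\[1mm]
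(a) {\em If $\varphi$ is real valued, non-negative and simple, then it is a multiple of $V_n$.}\\[1mm]
(b) {\em Let $n\ge2$. If $\varphi(P+Q)=0$ whenever $P\in\Po(E)$, $Q\in\Po(E^\perp)$ and $0<\dim E<n$, then $\varphi$ is Minkowski additive.}
\medskip

Part (a) carries over to valuations whose values are non-negative measures or $L^\infty$ functions, by integration over Borel sets. Part (b) is a step in the proof of Hadwiger's characterization theorem. The valuation is simple, and for an orthogonal simplex $\Sigma$, the canonical dissection of $2\Sigma$ consists of two translates of $\Sigma$ and of orthogonal sums. Thus $\varphi(2\Sigma)=2\varphi(\Sigma)$. Modulo lower dimensional sets, every polytope is a signed sum of orthogonal simplices, so Lemma 1 applies.

Now let $n\ge2$, and let $\ell$ be a line through the origin, spanned by a unit vector $\xi$. Put $S_\ell=S^{n-1}\cap\ell^\perp$ and $I_\ell=[-\xi/2,\xi/2]$, and let $\sigma_\ell$ be the uniform probability measure on $S_\ell$. For $K\in\K^n$ we define the {\em edge function} and its mean by
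\[ w_\ell(K)(u)=V_1\bigl(F(K,u)|\ell\bigr)\quad\mbox{for }u\in S_\ell,\qquad m_\ell(K)=\int w_\ell(K)\,\D\sigma_\ell. \]
We regard $w_\ell(K)$ as an element of $L^\infty(S_\ell)$. It is non-negative, and it is translation invariant and Minkowski additive in $K$. For a polytope,
\begin{equation}\label{wP}
w_\ell(P)=\sum_{e\parallel\ell}V_1(e)\,\one_{N(P,e)},
\end{equation}
where $N(P,e)$ is the normal cone at the edge $e$. Hence
\[ V_1(P)=\sum_\ell m_\ell(P),\qquad ZP=\sum_\ell m_\ell(P)I_\ell. \]
So $Z$ is Minkowski additive, and it fixes every centered zonotope. With
\[ A_\ell(P)=V_{n-1}(F(P,\xi))+V_{n-1}(F(P,-\xi)) \]
we have
\begin{equation}\label{three}
w_\ell(\Pi P)=A_\ell(P),\qquad w_\ell(ZP)=m_\ell(P),\qquad w_\ell(-P)(u)=w_\ell(P)(-u).
\end{equation}

The next lemma is a form of Shephard's criterion for summands, see \cite[Section 3.2]{Sch14}.

\head{Lemma 3.} {\em If $P,Q\in\Po^n$ and $w_\ell(P)\ge w_\ell(Q)$ for all $\ell$, then $P=Q+R$ with a polytope $R$. If equality holds for all $\ell$, then $R$ is a point.}

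\pf The function $h(P,\cdot)-h(Q,\cdot)$ is piecewise linear, and its normal derivative jumps by $w_\ell(P)-w_\ell(Q)$ across $\ell^\perp$. It is therefore convex on almost every line, hence convex, and it is linear in the case of equality. \eop

Recall that $S_1(K,\cdot)$ is Minkowski additive and weakly continuous in $K$ and determines $K$ up to translation. Its total mass is $\kappa_{n-1}V_1(K)$, where $\kappa_{n-1}=V_{n-1}(B^{n-1})$.

\head{Lemma 4.} {\em For $K\in\K^n$, the restriction of $S_1(K,\cdot)$ to $S_\ell$ is $\kappa_{n-1}w_\ell(K)\sigma_\ell$. Consequently, $m_\ell(K)\ne0$ for at most countably many $\ell$, and
\[ r(K):=V_1(K)-\sum_\ell m_\ell(K)\ge0. \]
If $r(K)=0$ and only finitely many $m_\ell(K)$ are non-zero, then $K$ is a polytope.}

\pf In polar coordinates $x=\rho u$, the distributional Laplacian $\Delta h$ of $h=h(K,\cdot)$ is the measure $(n-1)\rho^{n-2}\D\rho\,\D S_1(K,u)$. This is clear for smooth bodies and follows in general by approximation. Let $\chi\in C_c^\infty(\ell^\perp\setminus\{0\})$. We test $\Delta h$ against the function $y+t\xi\mapsto\chi(y)(1-|t|/\varepsilon)_+$. Integration by parts gives
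\[ \int_{\ell^\perp}\chi(y)\,\frac{h(y+\varepsilon\xi)+h(y-\varepsilon\xi)-2h(y)}{\varepsilon}\,\D y+O(\varepsilon). \]
As $\varepsilon\to0$, the quotient converges boundedly to $w_\ell(K)(y/|y|)$. This proves the first assertion. The next two follow because $\sigma_\ell(S_\ell\cap S_{\ell'})=0$ for $\ell\ne\ell'$. Under the last hypothesis, $\Delta h$ is concentrated on finitely many hyperplanes. On each component of their complement, $h$ is convex and harmonic, hence linear. \eop

In particular, $ZK=\sum_\ell m_\ell(K)I_\ell$ defines the extension of $Z$ to $\K^n$ mentioned in Section 1.

Let $n\ge3$. For a subspace $E$ we put $G_E=SO(E)\times SO(E^\perp)$. The space of fixed vectors of this connected group is $E$ if $\dim E=1$, is $E^\perp$ if $\dim E=n-1$, and is $\{0\}$ otherwise.

For a bounded Borel function $f$ on $S_\ell$ and $t\in[-1,1]$, let $M_tf(u)$ be the mean of $f$ over $\{v\in S_\ell:\langle u,v\rangle=t\}$. For a finite non-negative Borel measure $\mu$ on $[-1,1]$, put
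\[ T_\mu f=\int M_tf\,\D\mu(t). \]
Since $\int M_tf\,\D\sigma_\ell=\int f\,\D\sigma_\ell$, the operator $T_\mu$ is well defined on $L^\infty(S_\ell)$. A {\em step function} on $S_\ell$ is a linear combination of indicator functions of polyhedral cones.

\head{Theorem 3.} {\em Let $n\ge3$, and let $\Phi:\Po^n\to\K^n$ be a translation invariant and rotation equivariant valuation. Then there are a constant $c_1\ge0$ and a finite non-negative measure $\mu$ on $[-1,1]$ such that
\begin{equation}\label{edge}
w_\ell(\Phi P)=c_1A_\ell(P)+T_\mu w_\ell(P)
\end{equation}
for all $P\in\Po^n$ and all lines $\ell$.}

\pf By equivariance it suffices to treat one line $\ell$. We call it vertical and $H=\ell^\perp$ horizontal. The map $\varphi(P)=w_\ell(\Phi P)$ is a non-negative, translation invariant valuation with values in $L^\infty(S_\ell)$, and it commutes with all rotations that map $\ell$ to itself. We call a polytope {\em oblique} if it has no vertical edge, and {\em generic} if, in addition, it has no horizontal face of dimension $n-1$. Here a polytope counts as a face of itself.

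\medskip
{\em Step 1: $\varphi$ vanishes on generic polytopes.} We use induction on the dimension $k$. First let $\Sigma$ be a generic $k$-simplex, lying in a $k$-dimensional subspace $E$. Since $E\ne\ell$ and $E\ne H$, the orbit of $\ell$ under $G_E$ is infinite. Take a centered cube $C\subset E$ so large that $\Sigma\subset\vartheta C$ for all $\vartheta\in G_E$. We have
\[ m_\ell(\Phi\vartheta C)=m_{\vartheta^{-1}\ell}(\Phi C), \]
and by Lemma 4 this is zero for almost all $\vartheta\in G_E$. After a rotation of $C$ we can thus assume that $\varphi(C)=0$ and that no facet of $C$ is parallel to $\ell$. This settles the case $k=0$.

For $k\ge1$, cut $C$ down to $\Sigma$ by the $k+1$ hyperplanes of $E$ that bound $\Sigma$, one after the other. An edge of one of the sections that occur either lies in a facet of $C$ or is parallel to an edge of $\Sigma$. So the sections are generic of dimension less than $k$, and $\varphi$ vanishes on them. As $\varphi\ge0$, we obtain $0\le\varphi(\Sigma)\le\varphi(C)=0$.

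Now let $P$ be an oblique $k$-polytope. In order of increasing dimension, choose a point $z_F$ in the relative interior of each face $F$ so that no segment $[z_{F'},z_F]$ with $F'\subsetneq F$ is vertical. If $k=n$, choose $z_P$ at a height different from those of all the other points. All simplices of the resulting barycentric subdivision are oblique, and they are generic if $P$ is generic. In that case, inclusion-exclusion gives $\varphi(P)=0$.

\medskip
{\em Step 2: There is $c_1\ge0$ with $\varphi=c_1A_\ell$ on oblique polytopes.} For $Q\in\Po(H)$ and a point $x\notin H$ whose projection to $H$ is not a vertex of $Q$, put $Q_x=\conv(Q\cup\{x\})$. If $\dim Q<n-1$, then $Q_x$ is generic. Let $\dim Q=n-1$, and let $x,x'$ lie above $H$. If $y$ lies below $H$ and close enough to a relative interior point of $Q$, then $Q_x\cup Q_y$ and $Q_{x'}\cup Q_y$ are generic convex polytopes. Hence
\begin{equation}\label{pyr}
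\varphi(Q_x)+\varphi(Q_y)=\varphi(Q)=\varphi(Q_{x'})+\varphi(Q_y).
\end{equation}
Thus $\varphi(Q_x)$ does not depend on the choice of $x$ above $H$. As a function of $Q$, it is a non-negative, simple, translation invariant valuation on $\Po(H)$. By Lemma 2 (a), $\varphi(Q_x)=V_{n-1}(Q)g$ with some $g\in L^\infty(S_\ell)$. The function $g$ is invariant under $SO(H)$, so it is a constant $c_1\ge0$. A rotation reversing $\ell$ shows that also $\varphi(Q_y)=c_1V_{n-1}(Q)$, and then (\ref{pyr}) gives $\varphi(Q)=2c_1V_{n-1}(Q)$.

Together with Step 1, this proves $\varphi=c_1A_\ell$ for all oblique simplices. The subdivision from Step 1 extends the equality to all oblique polytopes.

\medskip
{\em Step 3: The valuation $\eta=\varphi-c_1A_\ell$ is Minkowski additive and non-negative.} We claim that $\eta(2\Sigma)=2\eta(\Sigma)$ for every simplex $\Sigma=\conv\{x_0,\dots,x_k\}$. If $\Sigma$ is oblique, both sides vanish. Otherwise $\Sigma$ has exactly one vertical edge, say $[x_0,x_1]$. Write the points of $2\Sigma$ as $\sum\lambda_ix_i$ with $\lambda_i\ge0$ and $\sum\lambda_i=2$. Cutting along $\lambda_0=1$ and $\lambda_1=1$ divides $2\Sigma$ into
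\[ x_0+\Sigma,\qquad x_1+\Sigma,\qquad R=2\Sigma\cap\{\lambda_0\le1,\ \lambda_1\le1\}. \]
The two sections are translates of the facets of $\Sigma$ opposite $x_0$ and $x_1$, which are oblique. The polytope $R$ is oblique as well. Indeed, a relative interior point of a vertical edge would satisfy $0<\lambda_0,\lambda_1<1$, and hence $\lambda_i>0$ for some $i\ge2$. It could then be moved inside $R$ in both directions $\pm(x_i-x_0)$, which is impossible. The claim follows.

By triangulation, $\eta(2P)=2\eta(P)$ for all polytopes, so $\eta$ is Minkowski additive by Lemma 1. Moreover,
\[ \eta(P)=2^k\eta(2^{-k}P)\ge-c_12^{-k(n-2)}A_\ell(P), \]
and $k\to\infty$ yields $\eta\ge0$.

\medskip
{\em Step 4: $\eta(P)=T_\mu w_\ell(P)$.} Suppose that $w_\ell(P)\ge w_\ell(Q)$ for our fixed line $\ell$. Let $Y$ be the sum of the non-vertical edges of $Q$. By Lemma 3, $P+Y=Q+R$ with a polytope $R$. Since $\eta(Y)=0$ and $\eta(R)\ge0$, we get $\eta(P)\ge\eta(Q)$. Therefore
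\[ T\bigl(w_\ell(P)-w_\ell(Q)\bigr)=\eta(P)-\eta(Q) \]
defines an additive and positive, hence linear, operator $T$. Its domain is the space of all step functions. In fact, if $N$ is a simplicial cone spanning $H$ and $y_1,\dots,y_{n-1}$ generate its polar cone in $H$, then $\one_N$ is the edge function of $\conv\{0,\xi,y_1,\dots,y_{n-1}\}$.

Every element of $O(H)$ extends to a rotation of $\R^n$, so $T$ commutes with $O(H)$. Thus $T1$ is a constant $a$, and $\|Tf\|_\infty\le a\|f\|_\infty$. We extend $T$ to the uniform closure of the step functions. If $f$ is continuous, then $\vartheta\mapsto\vartheta Tf$ is norm continuous on $O(H)$. So $Tf$ is a uniform limit of its mollifications and is continuous. The functional $f\mapsto Tf(u)$ on $C(S_\ell)$ is positive and invariant under the stabilizer of $u$ in $O(H)$. It follows that $T=T_\mu$ on $C(S_\ell)$, with a measure $\mu$ of total mass $a$.

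Finally, enclose a step function $f$ between continuous functions $f_-\le f_+$ with $\int(f_+-f_-)\,\D\sigma_\ell<\varepsilon$. Both $Tf$ and $T_\mu f$ lie between $T_\mu f_-$ and $T_\mu f_+$, whose integrals differ by at most $a\varepsilon$. Hence $Tf=T_\mu f$. \eop

\section{Proof of Theorem 1}

Every map of the form (\ref{main}) has the stated properties. Conversely, let $\Phi:\Po^n\to\Po^n$ have these properties, and let $c_1$ and $\mu$ be given by Theorem 3. We write
\[ \mu=c_2\delta_1+c_3\delta_{-1}+\nu, \]
where $\nu$ is concentrated on $(-1,1)$, and denote the total mass of $\nu$ by $c_4$. Let $f=w_\ell(P)$. Since $\Phi P$ is a polytope, (\ref{wP}) and (\ref{edge}) show that $T_\nu f$ agrees almost everywhere with a step function. We shall prove that $T_\nu f$ is continuous on a connected open set of full measure. It is then constant there, and integration gives
\begin{equation}\label{const}
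T_\nu w_\ell(P)=c_4m_\ell(P).
\end{equation}

Let $n\ge4$. The discontinuities of $f$ lie in finitely many hyperplanes $v_i^\perp$ with $v_i\in S_\ell$. If $u$ is none of the points $\pm v_i$ and $|t|<1$, then the sphere $\{v\in S_\ell:\langle u,v\rangle=t\}$ has positive dimension and is contained in none of these hyperplanes. So it meets them in a null set. By dominated convergence, $T_\nu f$ is continuous at $u$. The complement of a finite set in $S_\ell$ is connected, as required.

Let $n=3$. We identify $S_\ell$ with $\R/2\pi\mathbb{Z}$, so that $T_\mu$ is the convolution with an even measure $\tilde\mu$. If $\nu$ has no atoms, then $T_\nu f$ is continuous everywhere. Suppose that it has one, so that $\tilde\mu(\{\theta\})>0$ for some $\theta\notin\pi\mathbb{Z}$. Let $u\in S_\ell$ be the vector with angle $\theta$. Choose $\beta\in(0,\pi)$ with
\[ \tilde\mu(\{\theta-\beta\})=0\qquad\mbox{and}\qquad\theta-\beta\notin\tfrac{\pi}{2}\mathbb{Z}. \]
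Let $y_1,y_2\in\ell^\perp$ generate the cone polar to the arc $[0,\beta]$, with lengths such that $y_1-y_2$ is neither parallel nor orthogonal to $u$. The tetrahedron $\Sigma=\conv\{\xi,-\xi,y_1,y_2\}$ has $w_\ell(\Sigma)=2\cdot\one_{[0,\beta]}$. By (\ref{edge}), $w_\ell(\Phi\Sigma)$ has a jump of size $2\tilde\mu(\{\theta\})$ at $u$.

On the other hand, (\ref{edge}) shows that each edge of $\Phi\Sigma$ is parallel to an edge or to a facet normal of $\Sigma$. Among these directions, only $\ell$ and possibly the facet normal with angle $0$ are orthogonal to $u$. Hence $F(\Phi\Sigma,u)$ is a possibly degenerate parallelogram. The one-sided limits of $w_\ell(\Phi\Sigma)$ at $u$ are the lengths of two opposite faces of this parallelogram, so they are equal. This contradiction proves (\ref{const}) for $n=3$.

By (\ref{three}), (\ref{edge}) and (\ref{const}), the polytopes $\Phi P$ and
\[ c_1\Pi P+c_2\I P+c_3(-\I)P+c_4ZP \]
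have the same edge functions. By Lemma 3 they are translates of each other. The second one has its Steiner point at the origin, so (\ref{main}) holds with $\tau(P)=s(\Phi P)$.

For uniqueness, take an $n$-simplex with $A_\ell=0$ and edge function $\one_N$. Its image has the edge function $c_2\one_N+c_3\one_{-N}+c_4\sigma_\ell(N\cap S_\ell)$. This determines $c_2,c_3,c_4$, and then $c_1$ and $\tau$ are determined as well. \eop

\noindent{\em Proof of Corollary 1.} (a) We use two results of Knoerr \cite{Kno26}. A measurable real valuation on $\Po^d$ that is invariant under translations and $SO(d)$ is a linear combination of intrinsic volumes. For $d\ge2$, the Steiner point is the only measurable, Minkowski additive map $\Po^d\to\R^d$ that commutes with translations and $SO(d)$.

We show by induction on $d\ge2$ that every measurable, translation invariant, rotation equivariant valuation $\tau:\Po^d\to\R^d$ vanishes. Let $0<\dim E<d$, $P\in\Po(E)$ and $Q\in\Po(E^\perp)$, and consider the projection of $\tau(P+Q)$ to $E$. If $\dim E\ge2$, it vanishes by the induction hypothesis, applied in the variable $P$. If $\dim E=1$, we regard it as a function of $Q$. By the first result, it is invariant under reflections of $E^\perp$. But such a reflection, combined with $-\mathrm{id}$ on $E$, is a rotation, so the function also changes its sign and must vanish. Interchanging $E$ and $E^\perp$, we obtain $\tau(P+Q)=0$. By Lemma 2 (b), $\tau$ is Minkowski additive, and the second result gives $s+\tau=s$.

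(b) If $c_4=0$, the other two conditions clearly hold. Suppose that $c_4>0$ and that one of them holds. We claim that
\begin{equation}\label{ball}
ZP_k\to B^n\qquad\mbox{whenever }P_k\to B^n.
\end{equation}
Choose centered zonotopes $Q_k\to B^n$, and recall that $ZQ_k=Q_k$. Under the convergence assumption, (\ref{ball}) follows by interlacing the two sequences. If $\Phi$ is weakly monotone, choose $\lambda_k\to1$ with $\lambda_k^{-1}Q_k\subset P_k\subset\lambda_kQ_k$ for large $k$. Comparing the widths of the three images, we again get (\ref{ball}), since $ZP_k$ is centered.

Since $n\ge3$, there is a centered body $K$ with smooth support function that is not a zonoid. The function $h(K,\cdot)$ is the cosine transform of a continuous function \cite[Section 3.5]{Sch14}. After shrinking $K$, we therefore have $K+L=B^n$ with a centered zonoid $L$. Take polytopes $P_k\to K$ and centered zonotopes $Y_k\to L$. By (\ref{ball}),
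\[ ZP_k+Y_k=Z(P_k+Y_k)\to K+L. \]
Thus the zonotopes $ZP_k$ converge to $K$, a contradiction. \eop

It remains to justify the remark on the plane. Let $\Phi:\Po^2\to\Po^2$ be a translation invariant and rotation equivariant valuation, and put $\varphi_u(P)=V_1(F(\Phi P,u))$. By Lemmas 1 and 2 (a), the components of $\varphi_u$ of degrees $0$ and $2$ are multiples of $V_0$ and $V_2$, and by equivariance the factors do not depend on $u$. They vanish, since for a square $C$ there is some $u$ with $\varphi_u(kC)=0$ for $k=0,1,2$. So $\varphi_u$ is Minkowski additive.

Fix $u$, and let $U$ be the set of unit normals of the segments on which $\varphi_u$ is not zero. By equivariance, $U$ is finite. The argument at the beginning of Step 4 shows that $\varphi_u(P)$ is a positive linear function of the numbers $V_1(F(P,v))$, $v\in U$; each coordinate vector is realized by a triangle. Let $\lambda_v\ge0$ be the coefficients, and let $\vartheta_v$ be the rotation taking $v$ to $u$. Then $\Phi P$ and $\sum\lambda_v\vartheta_vP$ have the same edge length at the normal $u$ and, by equivariance, at every normal. Hence they are translates.

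\section{Proof of Theorem 2}

To pass from one polytope to all, we need a version of Hadwiger's theorem for non-negative valuations on polytopes (compare \cite[Problem 15.4]{MS83}). For measurable valuations it is contained in Knoerr's theorem quoted above. As we cannot assume measurability, we give a proof. Its first step is Hadwiger's reduction, and the averaging of signed decompositions appears in the work of Knoerr \cite{Kno26} and of Wang and Wu \cite{WW26}. Here, bounded variation along certain lines takes the place of measurability.

\head{Lemma 5.} {\em If $\psi:\Po^n\to[0,\infty)$ is a valuation that is invariant under translations and $SO(n)$, then $\psi=\sum_{j=0}^nb_jV_j$ with constants $b_j\ge0$.}

\pf For $n=1$, the function $\psi-\psi(\{0\})$ depends additively on the length and is bounded below, so the assertion holds. Let $n\ge2$ and assume the assertion in smaller dimensions. Then we can choose $b_0,\dots,b_{n-1}\ge0$ and $b_n\in\R$ such that $\delta=\psi-\sum b_jV_j$ is simple and vanishes on unit cubes. It suffices to show that $\delta=0$, since large cubes then give $b_n\ge0$.

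Every simplex can be dissected into polytopes that have a hyperplane of symmetry \cite[Section 8.3]{KR97}. Hence $\delta$ is also invariant under reflections. Below we use twice that the bounded functions on an abelian group admit an invariant mean.

\medskip
{\em Step 1: Reduction to a linear functional.} Let $0<\dim E<n$, $P\in\Po(E)$ and $Q\in\Po(E^\perp)$. By the induction hypothesis, $\psi(P+Q)$ and $V_j(P+Q)$ are combinations of intrinsic volumes in each of the variables $P$ and $Q$. So is $\delta(P+Q)$. Being simple, it is a multiple of the product of the two volumes, and the factor is zero. By Lemma 2 (b), $\delta$ is Minkowski additive.

Since $\psi\ge0$, there is $c>0$ with $\delta(P)\ge-c$ whenever $V_1(P)\le2$. Rational dilatations give
\[ \delta\ge-cV_1, \]
and therefore the additive function $\lambda\mapsto\delta(\lambda P)$ is linear.

Let $\mathcal{F}$ be the algebraic direct sum of the spaces $L^\infty(S_\ell)$, with the norm $\|f\|=\sum_\ell\|f_\ell\|_\infty$, and put $w(P)=(w_\ell(P))_\ell\in\mathcal{F}$. For $f=w(P)-w(Q)$, let $Y=\sum_\ell\|f_\ell\|_\infty I_\ell$. By Lemma 3, $P+Y=Q+R$ with a polytope $R$, and $V_1(R)\le2\|f\|$. As $\delta(Y)=0$,
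\[ \delta(P)-\delta(Q)=\delta(R)\ge-2c\|f\|. \]
The same holds with $P$ and $Q$ interchanged. By the Hahn--Banach theorem,
\[ \delta(P)=\Lambda(w(P)) \]
with a linear functional $\Lambda$ on $\mathcal{F}$ of norm at most $2c$. By applying an invariant mean, we can make $\Lambda$ invariant under any prescribed abelian group of rotations.

\medskip
{\em Step 2: A signed decomposition.} Let $P$ be an $n$-polytope and $F$ a facet with outer unit normal $u$. For $v\notin u^\perp$, let $W(F,v)$ be the convex hull of $F$ and its orthogonal projection to a hyperplane $\{\langle\cdot,v\rangle=b\}$ with $b<\min_F\langle\cdot,v\rangle$. Put
\[ f_F(v)=\operatorname{sgn}\langle u,v\rangle\;\delta(W(F,v)), \]
and $f_F(v)=0$ for $v\in u^\perp$. This is independent of $b$, because $\delta$ vanishes on right prisms. Since $\delta$ is simple,
\begin{equation}\label{sum}
\delta(P)=\sum_Ff_F(v)\qquad\mbox{for all }v\ne0.
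\end{equation}
Reflection in the hyperplane of $F$ shows that $t\mapsto f_F(y+tu)$ is odd for every $y\in u^\perp$.

\medskip
{\em Step 3: These odd functions are bounded and of bounded variation, uniformly in $y$.} For $y=0$ the function vanishes. Since $f_F$ is homogeneous of degree zero, we can assume $|y|=1$ and consider
\[ v=u\cos\alpha+y\sin\alpha,\qquad0<\alpha<\pi/2. \]
Let $R_\alpha$ be the rotation in the plane of $u$ and $y$ with $R_\alpha u=v$, and choose $\Lambda$ invariant under all rotations in this plane. Translate $F$ into $u^\perp$ so that $\min_F\langle\cdot,y\rangle=1$, and take $b=0$. The mirror image of $F$ in $v^\perp$ is $R_{2\alpha}F$. So the union of $W(F,v)$ and its mirror image is
\[ K_\alpha=\conv(F\cup R_{2\alpha}F), \]
and $2f_F(v)=\Lambda(w(K_\alpha))$.

The edges of $K_\alpha$ are the edges of $F$, their images under $R_{2\alpha}$, and the segments $[x,R_{2\alpha}x]$ for the vertices $x$ of $F$. The latter have direction $R_\alpha u$ and length $2\langle x,y\rangle\sin\alpha$. Thus, for each edge $e_\alpha$, there is $k\in\{0,1,2\}$ such that $R_{-k\alpha}e_\alpha$ is parallel to a line $\ell$ independent of $\alpha$. By (\ref{wP}) and the invariance of $\Lambda$, this edge contributes $\Lambda(g_\alpha)$ to $\Lambda(w(K_\alpha))$, where
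\[ g_\alpha(z)=V_1(e_\alpha)\,\one_{N(K_\alpha,e_\alpha)}(R_{k\alpha}z)\qquad\mbox{for }z\in S_\ell. \]

The first factor is monotone in $\alpha$ and bounded in terms of $F$. For fixed $z$, the second factor is determined by the signs of the numbers $\langle R_{k\alpha}z,p-q\rangle$, where $p,q$ are vertices of $K_\alpha$. These are trigonometric polynomials in $\alpha$ of degree at most two. Hence the supremum and the variation of $\alpha\mapsto g_\alpha(z)$ are at most a constant $C$ depending only on $F$. For $\alpha_0<\dots<\alpha_m$ and suitable signs we obtain
\[ \sum_i\bigl|\Lambda(g_{\alpha_i})-\Lambda(g_{\alpha_{i-1}})\bigr|=\Lambda\Bigl(\sum_i\pm(g_{\alpha_i}-g_{\alpha_{i-1}})\Bigr)\le2cC. \]
Also $|\Lambda(g_\alpha)|\le2cC$. Summation over the edges completes Step 3.

\medskip
{\em Step 4: Averaging.} Fix a translation invariant mean on the bounded functions on $\R^n$. For a bounded function $g$ with bounded support, let $J(g)$ be the mean of $x\mapsto\sum_{z\in\mathbb{Z}^n}g(x+z)$. The functional $J$ is linear, positive and translation invariant, and $J(\one_{[0,1)^n})=1$. Therefore $J(\one_D)>0$ for $D=B^n\setminus\{0\}$.

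Let $g=f_F\one_D$. On each line parallel to $u$, this function has integral zero and variation at most a fixed constant $M$. The error estimate for Riemann sums gives
\[ \Bigl|\sum_{i\in\mathbb{Z}}g(x+iu/k)\Bigr|\le M\qquad\mbox{for }x\in\R^n,\ k=1,2,\dots \]
Put $D_k=(B^n\cap u^\perp)+[0,1/k)u$. We cut $g$ into slabs of width $1/k$ orthogonal to $u$ and translate each piece into $D_k$. This yields
\[ |J(g)|\le MJ(\one_{D_k})=\frac Mk\,J(\one_{D_1}), \]
so $J(g)=0$. Now (\ref{sum}) gives $\delta(P)J(\one_D)=0$, and hence $\delta=0$. \eop

Let $\Phi$ and $P_0$ be as in Theorem 2. The total mass of the absolutely continuous part of $S_1(\Phi P,\cdot)$, as a function of $P$, satisfies the assumptions of Lemma 5. It vanishes at $P_0$, while $V_j(P_0)>0$ for $j=0,\dots,n$. So it vanishes identically, that is,
\begin{equation}\label{sing}
S_1(\Phi P,\cdot)\mbox{ is singular for every }P\in\Po^n.
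\end{equation}
The function $r$ of Lemma 4 is non-negative, motion invariant and Minkowski additive. Hence Lemma 5 also gives
\[ r(\Phi P)=\sum_{j=0}^nb_jV_j(P). \]
We show that all $b_j$ are zero.

Let $E$ be a $j$-dimensional subspace and $C\subset E$ a unit cube. We apply Lemma 1, in $E$, to the valuation $P\mapsto S_1(\Phi P,\cdot)$. It shows that
\[ \omega(P)=\lim_{k\to\infty}k^{-j}S_1(\Phi(kP),\cdot) \]
exists in total variation for $P\in\Po(E)$ and defines a non-negative, simple, translation invariant valuation. By Lemma 2 (a), $\omega(P)=V_j(P)\omega(C)$; for $j=0$ this is trivial. Therefore the measure $\omega(C)$ is invariant under $G_E$.

The bodies $k^{-j}\I\Phi(kC)$ contain the origin and have bounded mean widths. A subsequence converges to a body $L$ with $s(L)=0$ and $S_1(L,\cdot)=\omega(C)$. Thus $L$ is invariant under $G_E$. Since the measures converge in total variation, (\ref{sing}) shows that $S_1(L,\cdot)$ is singular, and Lemma 4 shows that
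\[ r(L)=\lim_{k\to\infty}k^{-j}r(\Phi(kC))=b_j. \]

Let $h=h(L,\cdot)$. Its distributional Hessian $\nabla^2h$ is a positive semidefinite matrix of measures with singular trace, so it is singular. For each skew-symmetric matrix $X$ in the Lie algebra of $G_E$, we have $\langle\nabla h(x),Xx\rangle=0$ almost everywhere. Differentiation in the sense of distributions gives
\[ (\nabla^2h)\,Xx=X\nabla h. \]
The left side is a singular measure and the right side is a bounded function, so both vanish. Hence $\nabla h$ takes its values in the space of fixed vectors of $G_E$, which has dimension at most one. It follows that $L$ is a segment or a point, and $b_j=r(L)=0$.

We have shown that $r(\Phi P)=0$ for every polytope $P$. By Theorem 3, only finitely many of the numbers $m_\ell(\Phi P)$ are non-zero. By Lemma 4, $\Phi P$ is a polytope. Thus Theorem 1 applies, and Theorem 2 is proved. \eop

\section{Open Problems}

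Theorem 3 holds whether or not the values of $\Phi$ are polytopes. If they are, the proof of Theorem 1 shows that $T_\mu$ is a combination of the identity, the antipodal map and the mean value.

\head{Problem 1.} {\em Which measures $\mu$ occur in Theorem 3 for general valuations $\Phi:\Po^n\to\K^n$?}
\medskip

Our arguments use the full rotation group, since they depend on the size of the stabilizers $G_E$.

\head{Problem 2.} {\em What takes the place of $(\ref{main})$ if $SO(n)$ is replaced by a closed subgroup that acts transitively on the sphere?}

\end{document}
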